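\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Stabilization of the modified Korteweg-de Vries breather lattice by arbitrarily weak driving and viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one sinusoidal driver and a viscous term, both arbitrarily weak, can sustain an asymptotically stable breather lattice of the modified Korteweg-de Vries (MKdV) equation. Its profile is arbitrarily close to that of the exact elliptic-function lattice. The result holds for well separated breathers with a rapid carrier, and the same parameters work for any number of breathers. In this regime the sign of a single cosine decides stability, which gives explicit windows for the viscosity.
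\end{abstract}
\maketitle

\section{Introduction}

The MKdV equation describes long waves in media with a cubic nonlinearity, including anharmonic lattices, plasmas and stratified fluids \cite{AS}. Among its solutions are breathers, localized pulses that oscillate as they travel. A single breather is orbitally stable \cite{AM}. In applications, however, breathers often form trains and are subject to losses, so one would like to know when a driver can maintain such a train.

An exact periodic train, the breather lattice, was found by Kevrekidis, Khare and Saxena \cite{KKS}; further families appear in \cite{KKSH}. In the simulations of \cite{KKS} the lattice broke up, while viscosity together with an ac driver produced a stable pattern. That work also pointed out that the two added terms were large and that the pattern differed from the exact solution. Alejo, Mu\~noz and Palacios \cite{AMP} later proved stability of the undriven lattice under perturbations of its own period, conditional on hypotheses tested numerically. We know of no proof of stabilization, and of no result showing that it can preserve the shape of the lattice.

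More is known about the driven and damped nonlinear Schr\"odinger, or Lugiato-Lefever, equation. Its phase-locked solitons go back to Kaup and Newell \cite{KN}. Malomed \cite{Mal} and Cai et al.\ \cite{Cai} observed that damping makes soliton tails oscillate, so that the force between neighbors changes sign with distance. Co-periodic stability of driven dnoidal waves was studied in \cite{HSS}. Bengel and de Rijk \cite{BdR} proved that, for fixed small damping, pulse trains of large period are stable or unstable according to a sign that oscillates with the period. The envelope approximation was justified for a driven $\phi^4$ model in \cite{AGS}.

Our objective is to prove stabilization for the MKdV model of \cite{KKS} itself, using this tail mechanism. Envelope results do not settle the question. The cubic dispersion has resonances that the envelope equation omits. Moreover, viscosity barely damps long waves, so an arbitrarily small coupling could destabilize a sufficiently long lattice. We control both effects uniformly in the number of breathers.

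Section II recalls the exact lattice and states the theorem. Section III analyzes its envelope. The driven lattice is constructed in Sec.~IV and its stability is determined in Sec.~V. Section VI summarizes the findings and their limits.

\section{Breather lattice solution}

We consider
\[
u_t+6u^2u_x+u_{xxx}=\beta u_{xx}+F\sin(qx+\omega t). \tag{1}
\]
For $\beta=F=0$, Eq.~(1) has the solution \cite{KKS}
\[
B=2\partial_x\arctan\Big[\frac ca\sn(ax+bt+a_0,k)\dn(cx+dt+c_0,m)\Big], \tag{2}
\]
where $a^4k=c^4(1-m)$, $b=a[a^2(1+k)-3c^2(2-m)]$ and $d=c[3a^2(1+k)-c^2(2-m)]$. The breather separation is $S=2K(m)/c$. As in \cite{KKS}, the driver has the wavenumber of the carrier, $q=\pi a/[2K(k)]$.

Write $B=\mathcal B(\theta,y)$, where the arguments of $\sn$ and $\dn$ are $2K(k)\theta/\pi$ and $cy$. By scaling we set $c^2(2-m)=1$. Large values of $S$ and $q$ then determine $a,c,k,m$, and for fixed $S$
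\[
\mathcal B=2Q(y)\cos\theta+O(1/q),\qquad Q(y)=c\dn(cy,m). \tag{3}
\]
A ring of $N$ breathers has length $NS$. We call it admissible if $qNS\in2\pi\mathbb Z$. When $qS\in2\pi\mathbb Z$, every $N$ is admissible.

\medskip\noindent\textbf{Theorem.} {\it Fix $f>2/\pi$ and $\Theta>0$ with $\cos\Theta\ne0$. There are constants $S_0,C$ and a function $q_0(S)$ such that the following holds for $S\ge S_0$, $q\ge q_0(S)$ and
\[
\beta=\frac{6\Theta}{qS},\qquad F=2f\beta q^2,\qquad\omega=q^3-3q. \tag{4}
\]

(i) Equation (1) has a smooth solution $u_*=W(qx+\omega t,x-Vt)$, with $W(\theta+\pi,y)=-W(\theta,y)$, $W(\theta,y+S)=W(\theta,y)$ and $V=-3q^2+o(q)$ as $q\to\infty$. For a constant $\varphi$,
\[
\sup_{\theta,y}|W(\theta,y)-\mathcal B(\theta+\varphi,y)|\le C/S .
\]

(ii) If $\cos\Theta<0$, no Floquet-Bloch mode of $u_*$ on the line grows exponentially, and $u_*$ is asymptotically stable on every admissible ring. That is, a zero-mean solution that starts sufficiently close to $u_*$ in $H^1$ stays close, and converges exponentially in $H^1$ to $W(qx+\omega t,x-Vt-y_*)$ for some constant $y_*$.

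(iii) If $\cos\Theta>0$, the linearization about $u_*$ has an exponentially growing mode on every admissible ring with $N\ge2$.}

\medskip
Neither $S_0$ nor $q_0$ depends on $N$. The zero-mean condition is needed because (1) conserves the mean. The two terms on the right of (1) have size $q/S$, whereas the nonlinear term has size $q$ at each breather. Their relative strength is therefore $O(1/S)$. In units where the carrier wavenumber is one, $\beta$ and $F$ themselves tend to zero.

\section{Envelope of the breather lattice}

Put $\gamma=\beta q/3=2\Theta/S$ and $\tau=3qt$. The substitution $u=Ae^{i(qx+\omega t)}+\text{c.c.}$ leads formally to
\[
iA_\tau+A-A_{yy}-2|A|^2A+i\gamma A=\gamma f. \tag{5}
\]
The link with (1) is proved in Secs.~IV and V. We first need a counterpart of the result of \cite{BdR} in the joint limit where $\gamma S$ is fixed.

\medskip\noindent\textbf{Proposition.} {\it For large $S$, Eq.~(5) has an even $S$-periodic steady state $A=e^{i\varphi}U$ with $\sup|U-Q|\le C\gamma$. For each Bloch phase $\alpha\in[-\pi,\pi]$, its linearization has exactly one eigenvalue with $\Re\lambda\ge-\gamma/2$. This eigenvalue is real, is algebraically simple at $\alpha=0$, and equals
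\[
\lambda_\infty(\alpha)=\frac{32}{\gamma}\,e^{-S}\sin^2\frac\alpha2\,\big[\cos\Theta+o(1)\big], \tag{6}
\]
where $o(1)\to0$ uniformly in $\alpha$ as $S\to\infty$.}

\medskip
The proof occupies the rest of this section. Norms are taken on $(-\ell,\ell)$ with $\ell=S/2$. The positive constants $C,\delta$ are independent of $S$ and may change from line to line.

\medskip\noindent\emph{Steady state.} We have $Q-Q''-2Q^3=0$, $Q\le Ce^{-|y|}$ and $\int2Q^3=\int Q=\pi$. Also $Q-\sech y=O(e^{-\delta S})$ in $C^2$. Let
\[
L_+=1-\partial_y^2-6Q^2,\qquad L_-=1-\partial_y^2-2Q^2 .
\]
These are Lam\'e operators. The three lowest periodic eigenvalues of $L_+$ are $c^2(m-2\pm2\sqrt{1-m+m^2})$ and $0$, the last with the odd eigenfunction $Q'$. The operator $L_-$ has kernel $Q$, and its other periodic eigenvalues are at least $c^2$. On even functions, $L_+$ and $L_-|_{Q^\perp}$ thus have uniformly bounded inverses.

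Set $h=fe^{-i\varphi}$ and $U=Q+\gamma(h+Z)$, with $Z$ even and $\Im Z\perp Q$. The steady equation becomes
\[
L_+\Re Z+iL_-\Im Z=6Q^2\Re h+i(2Q^2\Im h-Q)+O(\gamma^{1/2}).
\]
The remainder is estimated in $L^2$, together with its derivatives in $(Z,\varphi)$, for $Z$ bounded in $H^2$. Here we used $\gamma\sqrt S=O(\gamma^{1/2})$. The solvability condition is $f\sin\varphi=-2/\pi+O(\gamma^{1/2})$. Its roots are simple because $f>2/\pi$. The implicit function theorem gives a solution with $\|Z\|_{H^2}\le C$, and we choose the root with $\cos\varphi\le-\delta$.

\medskip\noindent\emph{Reduction to four modes.} Identify $U$ and $h$ with real two-vectors, and multiplication by $i$ with the rotation matrix $J$. With $\mu=\lambda+\gamma$, the eigenvalue problem is
\[
(\mathcal L+\mu J)\psi=0,\qquad \psi(y+S)=e^{i\alpha}\psi(y), \tag{7}
\]
where $\mathcal L=1-\partial_y^2-\mathcal V$ and $\mathcal V=2|U|^2+4UU^T$. Write $\psi=e^{i\alpha\zeta(y)}\tilde\psi$, where $\zeta$ is smooth, vanishes for $y\le\ell-1$ and equals $1$ near $\ell$. Then $\tilde\psi$ is periodic, and $\mathcal L$ becomes a self-adjoint operator $\mathcal L_\alpha$. The difference $\mathcal L_\alpha-\mathcal L$ is a first-order operator with coefficients $O(\alpha)$ supported in $[\ell-1,\ell]$.

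Take the vectors
\[
e_1=(Q',0),\quad e_2=(0,Q),\quad e_3=(0,yQ),\quad e_4=(Q+yQ',0),
\]
multiplied by an even cutoff that equals $1$ for $|y|\le\ell/2$ and $0$ for $|y|\ge\ell-1$. Let $\mathcal N$ be their span, and let $\mathcal Y$ be the orthogonal complement of $J\mathcal N$. The functions $\mathcal Le_1$, $\mathcal Le_2$, $\mathcal Le_3+2Je_1$ and $\mathcal Le_4-2Je_2$ are $O(\gamma)$ in $L^2$. Hence $\mathcal L_\alpha+\mu J$ couples $\mathcal N$ and $\mathcal Y$ only at order $\gamma$.

On $\mathcal N$, the matrix $\langle(\mathcal L+\mu J)e_j,e_i\rangle$ splits into an odd block $(e_1,e_3)$ and an even block $(e_2,e_4)$:
\[
\begin{pmatrix}O(\gamma)&x_o+\mu\\x_o-\mu&2+O(\gamma)\end{pmatrix},\qquad
\begin{pmatrix}\pi f\gamma\cos\varphi+O(\gamma^2)&x_e+\mu\\x_e-\mu&-2+O(\gamma)\end{pmatrix}. \tag{8}
\]
Here $x_o,x_e=O(\gamma)$ do not depend on $\mu$, and exponentially small corrections to the coefficients are omitted. The entry containing $\cos\varphi$ comes from pairing the identity $\mathcal LJU=\gamma(Jh+U)$ with $JQ$, and using $|\mathcal LJQ|\le C\gamma Q$ and $|U-Q|\le C\gamma$. The coefficient of $\mu$ in (8) is invertible, so $\mathcal N$ and $\mathcal Y$ are complementary.

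We use the following estimate of Weinstein \cite{Wei}. On the line, with $Q=\sech y$,
\[
\langle L_+\psi_1,\psi_1\rangle+\langle L_-\psi_2,\psi_2\rangle\ge\delta\|\psi\|_{H^1}^2
\]
whenever $\psi_1\perp Q,\,yQ$ and $\psi_2\perp Q',\,Q+yQ'$. Apply a partition of unity on the scale $\ell$. Its localization error is $O(S^{-2})$, and $\mathcal V$ is small on the outer piece. This gives $\langle\mathcal L_\alpha z,z\rangle\ge\delta\|z\|_{H^1}^2$ for $z\in\mathcal Y$.

Suppose that $\tilde\psi=e+z\in\mathcal N\oplus\mathcal Y$ is an eigenfunction with $\Re\mu>0$. The number $\langle\mathcal L_\alpha\tilde\psi,\tilde\psi\rangle$ is real and $\langle J\tilde\psi,\tilde\psi\rangle$ is imaginary, so (7) makes both zero. Coercivity then gives $\|z\|\le C\|e\|$. Testing (7) against $\mathcal N$ and using (8) yields $|\mu|\le C\sqrt\gamma$.

It therefore suffices to work in a small fixed disc $|\mu|\le\mu_0$. There the Lax-Milgram lemma solves the $\mathcal Y$ part of (7), with $\|z(e)\|_{H^1}\le C\gamma\|e\|$. What remains is a $4\times4$ matrix $M(\mu,\alpha)$, holomorphic in $\mu$, that differs from (8) by $O(\gamma^2)$.

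\medskip\noindent\emph{The four eigenvalues.} At $\alpha=0$ parity splits $M$ exactly. The determinant of each block is $\mu^2+O(\gamma)$ and has two zeros in the disc. The even zeros satisfy $\mu^2=2\pi f\gamma\cos\varphi+O(\gamma^2)$, so $|\Re\mu|\le C\gamma^{3/2}$. One odd zero is $\mu=\gamma$, with eigenfunction $U'$. The other is $\mu=-\gamma$, since $\mathcal L-\gamma J$ is the adjoint of $\mathcal L+\gamma J$. Call its real odd eigenfunction $\chi$.

By the second row of the odd block, these two eigenfunctions are proportional to
\[
e_1+\big[\tfrac12(\pm\gamma-x_o)+O(\gamma^2)\big]e_3+z_\pm,\qquad z_\pm\in\mathcal Y,\quad\|z_\pm\|_{H^1}\le C\gamma .
\]
Normalize $\chi$ in this way. For $U'$ the factor is $1+o(1)$. It follows that
\[
\int U'\cdot J\chi=-\gamma\,[1+o(1)]. \tag{9}
\]
In particular, $\lambda=0$ is algebraically simple.

Next we let $\alpha$ vary. At $\alpha=0$, the function $v=e_j+z(e_j)$ satisfies $(\mathcal L+\mu J)v\in J\mathcal N$, with bounded coefficients. For a large fixed $y_0$, Kato's inequality gives
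\[
|v|''\ge\tfrac12|v|-C\big(e^{-y/2}+e^{-(S-y)/2}\big)\quad\text{on }[y_0,S-y_0].
\]
By the maximum principle and the equation, $v$ and $v'$ are $O(e^{-\delta S})$ near $\ell$. Replacing $\mathcal L$ by $\mathcal L_\alpha$ therefore changes $z(e_j)$ and $M$ by $O(|\alpha|e^{-\delta S})$.

The four zeros are at least $\delta\gamma$ apart, so by Rouch\'e's theorem each moves by $O(|\alpha|e^{-\delta S})$. Only the zero near $\gamma$ has $\Re\mu\ge\gamma/2$. It is real, by the symmetry $\psi(y)\mapsto\overline{\psi(-y)}$. Since $M(\gamma,0)$ has a $3\times3$ minor of modulus at least $\delta\gamma$, the eigenfunction can be normalized so that
\[
\|\tilde\psi-U'\|_{H^1}\le C|\alpha|e^{-\delta S}. \tag{10}
\]

\medskip\noindent\emph{The tails.} We express the eigenvalue as a boundary term, as in Herring's formula for level splitting \cite{Her}. Since $\chi(\pm\ell)=0$, Green's identity gives
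\[
\lambda\int\psi\cdot J\chi=(1-e^{-i\alpha})\,\psi(\ell)\cdot\chi'(\ell). \tag{11}
\]
For $\alpha\neq0$, let $v$ be either $\chi$ or $[\psi(y)+\psi(S-y)]/(1-e^{i\alpha})$. In the first case $v(\ell)=0$, and in the second $v'(\ell)=0$. In both cases $v\to(\sech'y,0)$ in $C^1$ on bounded intervals; for the second, use (10) and $\psi(S-y)=e^{i\alpha}\psi(-y)$.

Put $\Lambda=(I+\mu J)^{1/2}=I+\mu J/2+O(\gamma^2)$ and $v_\pm=(v\pm\Lambda^{-1}v')/2$. Then
\begin{align*}
v_-(y)&=e^{-\Lambda(y-y_0)}v_-(y_0)+\tfrac12\int_{y_0}^ye^{-\Lambda(y-y')}\Lambda^{-1}\mathcal Vv\,dy',\\
v_+(y)&=e^{-\Lambda(\ell-y)}v_+(\ell)+\tfrac12\int_y^\ell e^{-\Lambda(y'-y)}\Lambda^{-1}\mathcal Vv\,dy' .
\end{align*}
We have $|v_+(\ell)|=|v_-(\ell)|$, $|e^{-\Lambda y}|\le Ce^{-y}$ and $\int_{y_0}^\ell|\mathcal V|\le C(e^{-2y_0}+\gamma)$. For large $y_0$ and $S$ the integrals can be absorbed, giving $e^y|v(y)|\le C$ on $[y_0,\ell]$. The first equation then yields
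\[
e^{\Lambda\ell}v_-(\ell)=e^{\Lambda y_0}v_-(y_0)+O(e^{-2y_0}+\gamma).
\]
Letting $S\to\infty$ and then $y_0\to\infty$, we obtain $e^{\Lambda\ell}v_-(\ell)\to-2\mathbf e$, where $\mathbf e=(1,0)^T$. Since $\gamma\ell=\Theta$,
\[
\psi(\ell)=-2(1-e^{i\alpha})e^{-\ell}\big[e^{-\Theta J/2}\mathbf e+o(1)\big],\qquad
\chi'(\ell)=4e^{-\ell}\big[e^{\Theta J/2}\mathbf e+o(1)\big].
\]
Inserting these in (11), and using (9) and (10), proves (6). \hfill$\square$

\section{The driven breather lattice}

From now on $S$, $\gamma$ and $A$ are fixed and $q\to\infty$. Constants may depend on $S$ but not on $q$ or $N$. Set
\[
\theta=qx+\omega t,\qquad y=x-Vt,\qquad V=-3q^2+3qw,\quad|w|\le1 .
\]
Let $W_\infty=Ae^{i\theta}+\text{c.c.}$, let $g_0$ be the mean of $W_\infty^2$, and put $g=W_\infty^2-g_0$.

We label Fourier coefficients by sites $n=(j,\eta)\in\mathbb Z\times(2\pi/S)\mathbb Z$. The spaces $X^\rho$, $\rho=0,\dots,4$, have norms $\sum(1+|\eta|)^\rho|v_n|$ and are Banach algebras. A Floquet-Bloch mode is a solution of the linearized equation of the form
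\[
v=e^{3q\lambda t}\sum_nv_ne^{i(j\theta+\kappa y)},\qquad\kappa=\xi+\eta,\quad\xi\in\mathbb R,\quad(v_n)\in X^0, \tag{12}
\]
in which all $j$ have the same parity. The term labeled $n$ has wavenumber $qs_n$, where $s_n=j+\kappa/q$. With $P(s)=s^3-3s$, define
\[
D_n=i\lambda+\frac{q^2}3[P(s_n)+2j]+j+w\kappa-2g_0s_n+i\gamma s_n^2,\qquad r_n=\frac{2s_n}{D_n}. \tag{13}
\]
Let $R_q$ be the diagonal operator with entries $r_n$. Multiplying (1) by $i/(3q)$ shows that $u=W(\theta,y)$ is a solution if
\[
W=R_q\big[W^3/3-g_0W+\gamma f\cos\theta\big],\qquad\lambda=\xi=0. \tag{14}
\]
In the same way, the equation for a mode is
\[
D_nv_n=2s_n(g_qv)_n,\qquad g_q=W^2-g_0. \tag{15}
\]

For odd $j$, the entrywise limit $R_\infty$ of $R_q$ is
\[
r_n=\frac{2j}{i\lambda+j(1+\kappa^2-2g_0)+w\kappa+i\gamma}\quad(|j|=1),\qquad r_n=0\quad(|j|\ge3).
\]
For $q=\infty$ and $w=0$, Eq.~(14) is the steady form of (5), and $v=R_\infty gv$ is (7) with $\alpha=\xi S$. However, $R_q$ need not converge in norm, because $\Re D_n$ can vanish at distant sites, for instance near $j=1$, $s=-2$. The key point is that such resonant sites are isolated.

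Every site $p=(l,\eta')$ in the Fourier support of $g$ is nonzero and has $l\in\{0,\pm2\}$. Call a bounded sequence of diagonal operators $\Delta$ \emph{sparse} if $\sup_n|\Delta_n\Delta_{n+p}|\to0$ for each such $p$. On $X^\rho$,
\[
\|\Delta g\Delta\|\le\sum_p(1+|\eta'|)^\rho|g_p|\sup_n|\Delta_n\Delta_{n+p}| .
\]
Dominated convergence therefore gives
\[
\|(\Delta g_q)^2\|\to0\quad\text{if $\Delta$ is sparse and $g_q\to g$ in $X^4$}. \tag{16}
\]
In that case $I-\Delta g_q$ has a uniformly bounded inverse for large $q$.

\medskip\noindent\textbf{Lemma 1.} {\it Fix $p$ as above, and let $n,\lambda,\xi,w$ vary with $q$. If $s_n$, $D_n$ and $D_{n+p}$ stay bounded, then $s_n^2=1+O(1/q)$.}

\medskip\noindent\emph{Proof.} Put $e=(l+\eta'/q)/2$ and $\sigma=s_n+e$. Then
\[
D_{n+p}-D_n=\frac{q^2}3\big[6\sigma^2e+2P(e)+2l\big]+O(1).
\]
For $l=0$ the right side is $q\eta'(\sigma^2-1)+O(1)$, with $\eta'\ne0$. For $l=\pm2$ we have $P(e)+l=O(q^{-2})$, so $\sigma=O(1/q)$. Both cases give the claim. \hfill$\square$

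\medskip\noindent\textbf{Lemma 2.} {\it Let $j$ be odd, $|\xi|\le\pi/S$, and let $\lambda$ lie in a compact subset of $\Re\lambda>-\gamma/8$. Suppose $g_q\to g$ in $X^4$, and put $\mathcal K_q=R_qg_q$, $\mathcal K_\infty=R_\infty g$. For large $q$,
\[
|D_n|\ge\delta(1+s_n^2),\qquad|\partial_\xi^ir_n|\le C(1+|\eta|)^i\quad(0\le i\le3). \tag{17}
\]
Moreover, on each $X^\rho$,
\[
I-\mathcal K_q=(I-E_q)(I-\tilde{\mathcal K}_q), \tag{18}
\]
where $(I-E_q)^{-1}\to I$ strongly and $\tilde{\mathcal K}_q\to\mathcal K_\infty$ in norm, uniformly in $\lambda,\xi,w$.}

\medskip\noindent\emph{Proof.} If $|s_n|\ge1/2$, then $\Im D_n\ge\gamma s_n^2/2$. If $|s_n|\le1/2$, then $|P(s_n)+2j|\ge5|j|/8$, so $|D_n|\ge\delta q^2|j|$. This proves the first bound.

Next, $\partial_\xi D_n=q(s_n^2-1)+O(1+|s_n|)$, and the higher derivatives are $O(1+|s_n|)$. For $|\kappa|\ge q/2$ it follows that $|\partial_\xi D_n/D_n|\le Cq\le2C|\kappa|$. For $|\kappa|\le q/2$ this ratio is bounded, since $|D_n|\ge\delta(1+\kappa^2)$ if $|j|=1$ and $|D_n|\ge\delta q^2|j|^3$ otherwise. This proves (17).

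We claim that $R_q-R_\infty$ is sparse. If not, there are a fixed $p$ and sites $n$ tending to infinity at which $|r_n|,|r_{n+p}|\ge\delta$. By (17), Lemma 1 applies, so $s_n=\pm1+O(1/q)$ along a subsequence. Then
\[
D_n=(j\mp1)(2q^2/3-wq+1)+O(1).
\]
Boundedness of $D_n$ forces $j=\pm1$, and hence $\kappa=q(s_n-j)=O(1)$. This contradicts $n\to\infty$.

Put $E_q=\mathcal K_q-\mathcal K_\infty$. It tends to zero strongly, and $\|E_q^2\|\to0$ by (16). Thus $(I-E_q)^{-1}=(I+E_q)(I-E_q^2)^{-1}\to I$ strongly. Since $\mathcal K_\infty$ is compact, $\tilde{\mathcal K}_q=(I-E_q)^{-1}\mathcal K_\infty$ converges in norm. The argument applies along any convergent sequence of parameters, which gives uniformity. \hfill$\square$

\medskip
To remove the translation mode, put $\Phi=\partial_yW_\infty$ and $Y=(\partial_\lambda\mathcal K_\infty)\Phi$ at $\lambda=\xi=w=0$. Thus $Y_n=-i\Phi_n/D_n$, with the limiting $D_n$. Define
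\[
\mathcal G_q(v,z)=\big((I-\mathcal K_q)v-zY,\ \langle v,\Phi\rangle\big).
\]
Algebraic simplicity in the Proposition says that, at $\lambda=\xi=w=0$, the kernel of $I-\mathcal K_\infty$ is spanned by $\Phi$ and $Y$ is outside its range. Hence $\mathcal G_\infty$ is invertible there. By (18), $\mathcal G_q^{-1}$ is uniformly bounded for large $q$ and converges strongly, for $(\lambda,\xi,w)$ in a fixed neighborhood of zero.

We now solve, for real $z$ and real $W\in X^4$ with odd $j$,
\[
W-R_q\big[W^3/3-g_0W+\gamma f\cos\theta\big]=zY,\qquad\langle W-W_\infty,\Phi\rangle=0 .
\]
The derivative at $(W_\infty,0)$ is $\mathcal G_q$, with $g_q=g$. The second derivative is uniformly bounded near this point, and the residual tends to zero as $q\to\infty$ and $w\to0$. The contraction principle gives a solution $(W_q(w),z_q(w))$ on a fixed interval of $w$. It is continuous in $w$ and converges uniformly to the solution for $q=\infty$.

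At $q=\infty$ we have $z_\infty(0)=0$. Also $\partial_wr_n=-\kappa r_n/D_n$ and $\kappa(W_\infty)_n/D_n=Y_n$, so $z_\infty'(0)=1$. The intermediate value theorem gives $w_q\to0$ with $z_q(w_q)=0$. This solves (14), with $W\to W_\infty$ in $X^4$.

The bound $|r_n|\le C/(1+|s_n|)$ gives smoothness in $x$ by iteration, and then (1) gives smoothness in $t$. The mean of $u_*$ vanishes because $r_n=0$ when $s_n=0$. Together with (3) and the Proposition, this proves part (i).

\section{Stabilization}

We begin with instability. Every eigenvalue $\lambda_*$ of the envelope problem with $\Re\lambda_*>-\gamma/8$ is a limit of exponents $\lambda$ of modes with the same $\xi$. Otherwise, along a subsequence, $(I-\tilde{\mathcal K}_q)^{-1}$ would be holomorphic on a small disc about $\lambda_*$. The maximum principle would bound it uniformly at $\lambda_*$, making $I-\mathcal K_\infty$ invertible there. The same argument applies along convergent sequences of $\xi$.

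If $\cos\Theta>0$, Eq.~(6) thus gives a growing mode for every $\xi S\in[2\pi/3,\pi]$ once $q$ is large. Every admissible ring with $N\ge2$ supports a Bloch phase in this interval. This proves part (iii).

Now let $\cos\Theta<0$.

\medskip\noindent\textbf{Lemma 3.} {\it For large $q$, a mode with $\Re\lambda\ge0$ either is a multiple of $\partial_yW$, or has $\Re\lambda=0$ and a nonzero coefficient at wavenumber zero. The mode $\partial_yW$ has no generalized mode.}

\medskip\noindent\emph{Proof.} Suppose the first claim fails along a sequence $q\to\infty$. We pass to subsequences freely. We have $\theta=qy+\Omega t$ with $\Omega=\omega+qV\ne0$. For any integer $l$, the relabeling
\[
(j,\kappa,\lambda)\mapsto\big(j-l,\ \kappa+lq,\ \lambda+il\Omega/(3q)\big)
\]
leaves the mode, $s_n$ and $D_n$ unchanged. There are three cases.

\medskip\noindent\emph{Case 1: a long wave is resonant.} Suppose $s_n\to0$ and $D_n\to0$ at some sites. Relabel, and shift $\xi$, so that this site is $n=0$. Write $s_0=\xi/q$ and $\nu=D_0$. At the other sites $j$ is even, $s_n=s_0+j+\eta/q$, and
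\[
D_n=\nu+\frac{q^2}3[P(s_n)-P(s_0)+2j]+j+w\eta-2g_0(s_n-s_0)+i\gamma(s_n^2-s_0^2). \tag{19}
\]
Treat $s_0\in\mathbb R$ and $\nu\in\mathbb C$ as independent variables in a small fixed neighborhood of zero. For $n\ne0$:

\begin{itemize}
\item if $|s_n|\ge1/2$, then $\Im D_n\ge\gamma s_n^2/2$;
\item if $|s_n|\le1/2$ and $j\ne0$, then $|D_n|\ge\delta q^2|j|$;
\item if $|s_n|\le1/2$ and $j=0$, then $|D_n|\ge\delta q|\eta|$.
\end{itemize}

Thus $|D_n|\ge\delta(1+s_n^2)$. Let $R'$ be $R_q$ with its entry at $n=0$ replaced by zero. It is sparse. Otherwise Lemma 1 would give sites with $s_n=\pm1+O(1/q)$ and $D_n$ bounded, which (19) excludes because $j$ is even.

Let $\mathbf 1$ be the unit coefficient at $n=0$. By (16), the equations (15) at $n\ne0$ give $v=v_0(I-R'g_q)^{-1}\mathbf 1$. Hence $v_0\ne0$, and the remaining equation is
\[
\nu=2s_0\Sigma_q(s_0,\nu),\qquad\Sigma_q=\big[g_q(I-R'g_q)^{-1}\mathbf 1\big]_{n=0}. \tag{20}
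\]

We show that $\Sigma_q\to0$ in $C^1$. We have $\partial_\nu D_n=1$ and $\partial_{s_0}D_n=q^2(s_n^2-s_0^2)+2i\gamma(s_n-s_0)$. For $|\eta|\le q/4$, Eq.~(19) gives $|D_n|\ge\delta q^2|j|^3$ if $j\ne0$, and $|D_n|\ge\delta q|\eta|$ if $j=0$. At these sites $r_n$ and its first derivatives are $O(1/q)$. At all other sites the derivatives are $O(q^2)=O(\eta^2)$.

Consequently $R'\to0$ strongly, and its derivatives $\partial R'$ tend to zero strongly from $X^2$ to $X^0$, uniformly in $(s_0,\nu)$. Also $g_q(I-R'g_q)^{-1}\mathbf 1\to g$ in $X^2$, and $g$ has zero mean. The claim now follows from
\[
\partial\Sigma_q=\big[g_q(I-R'g_q)^{-1}(\partial R')\,g_q(I-R'g_q)^{-1}\mathbf 1\big]_{n=0}.
\]

At $s_0=\nu=0$ we have $r_{-n}=\overline{r_n}$, so $\Sigma_q(0,0)$ is real. Equation (20) gives $|\nu|\le|s_0|$, and therefore $|\Im\Sigma_q|\le o(1)|s_0|$. Its imaginary part then reads
\[
\Re\lambda+\gamma s_0^2=2s_0\Im\Sigma_q\le o(1)\,s_0^2 .
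\]
Thus viscosity dominates the coupling however long the wave is, and $s_0=\Re\lambda=0$. This is the second alternative of the lemma, a contradiction.

\medskip
If Case 1 does not occur, then $|s_n|+|D_n|\ge\delta$ at all sites. Since $\Im D_n\ge\gamma s_n^2$, we again have $|D_n|\ge\delta(1+s_n^2)$.

\medskip\noindent\emph{Case 2: $R_q$ is sparse.} Then $v=R_qg_qv$ and (16) give $v=0$.

\medskip\noindent\emph{Case 3: the carrier is resonant.} If $R_q$ is not sparse, Lemma 1 gives sites with $s_n=\pm1+O(1/q)$ and $D_n$ bounded. Relabel so that $j=\pm1$ there. Then $\kappa$ is bounded at these sites, so $\lambda$ is bounded by (13). Reduce $\xi$ to $[-\pi/S,\pi/S]$. By Lemma 2, any limit of $(\lambda,\xi)$ belongs to the envelope spectrum. By the Proposition, this limit is $(0,0)$.

Near $(0,0)$, define a scalar function $\mathcal E_q(\lambda,\xi)$ by
\[
\mathcal G_q(v,\mathcal E_q)=(0,\langle\Phi,\Phi\rangle).
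\]
A mode exists exactly where $\mathcal E_q=0$, and it is then unique up to a factor. The function $\mathcal E_q$ is holomorphic in $\lambda$. By (17), each $\xi$ derivative of its defining equation costs one power of the weight. Starting from $v\in X^4$, we obtain a uniform $C^3$ bound. Pointwise convergence therefore improves to $\mathcal E_q\to\mathcal E_\infty$ in $C^2$.

By the choice of $Y$, $\partial_\lambda\mathcal E_\infty(0,0)=-1$. The zeros near the origin thus form one curve $\lambda_q(\xi)$, which converges in $C^2$ to $\lambda_\infty(\xi S)$. The mode $\partial_yW$ gives $\lambda_q(0)=0$, and complex conjugation gives $\lambda_q(-\xi)=\overline{\lambda_q(\xi)}$. Since $\lambda_\infty''(0)<0$ by (6),
\[
\Re\lambda_q(\xi)\le-\delta\xi^2 .
\]
Hence $\xi=0$ and the mode is a multiple of $\partial_yW$, again a contradiction.

Finally, a generalized mode would give $\partial_\lambda\mathcal E_q(0,0)=0$, which is impossible for large $q$. \hfill$\square$

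\medskip
Lemma 3 proves the first assertion of part (ii). For the second, fix an admissible ring and work in the frame $y$, on zero-mean $H^1$ functions. The constant-coefficient semigroup gains one derivative at the cost $t^{-1/2}$. The flow near $u_*$ is therefore smooth, and its linearization is compact for $t>0$.

The linearized equation has period $T=\pi/|\Omega|$. Its Floquet solutions are smooth and split into $N$ modes of the form (12). None of these has a coefficient at wavenumber zero, because the mean vanishes. By Lemma 3, the only multiplier of modulus at least one is the simple multiplier $-1$ of $\partial_yW$.

The time-$2T$ map of (1) has the curve of fixed points $W(qy,y-y_*)$. Its derivative at $u_*$ has the simple eigenvalue $1$, tangent to this curve, and the rest of its spectrum lies in a smaller disc. Near $u_*$, a fixed iterate of the map therefore halves the distance to the curve, and moves each point by at most a constant times that distance. Summing the geometric series gives stability and exponential convergence to a point of the curve. This completes the proof of the Theorem. \hfill$\square$

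\section{Conclusion}

We have shown that the MKdV breather lattice can be stabilized with an arbitrarily small change of shape, by a viscosity and a sinusoidal driver that are arbitrarily weak. In the regime of the Theorem, where $F>4\beta q^2/\pi$, the driven lattice is asymptotically stable on all admissible rings when
\[
3\pi<\beta qS<9\pi\pmod{12\pi}.
\]
In the complementary open intervals it is linearly unstable as soon as the ring holds two breathers. The first stable window opens at $\beta\approx3\pi/(qS)$, and raising the viscosity further can destroy stability again.

The result requires large separation and a rapid carrier, and the proof gives no explicit value of $q_0(S)$. It does not cover the case $qS=2\pi$ or the strongly driven simulation of \cite{KKS}. The basin of attraction and the decay rate may depend on $N$, and nonlinear stability on the infinite line is not addressed. Breathers containing only a few carrier oscillations remain to be treated.

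\end{document}
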